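\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\val}{\mathsf{value}}
\newcommand{\outdeg}{\operatorname{out-deg}}
\newcommand{\NOR}{\mathsf{NOR}}
\newcommand{\PURIFY}{\mathsf{PURIFY}}

\title{A Short Proof of the Hardness of the Hylland-Zeckhauser Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chen, Peng and Yannakakis proved that finding a $(1/n^c)$-approximate equilibrium of the Hylland-Zeckhauser scheme is PPAD-complete for every constant $c>0$, even with four utility values per agent. We give a short and elementary proof of their theorem, with three values per agent. Our market has two kinds of goods and one kind of agent for each node of a graph, and one kind of agent for each edge. Its analysis consists of one lemma about an agent who values two goods, followed by counting money and supply.
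\end{abstract}

\section{Introduction}

A \emph{one-sided matching} problem asks how to assign $n$ goods to $n$ agents, one good each, when only the agents have preferences. The scheme of Hylland and Zeckhauser \cite{hz79} treats probability shares of the goods as commodities. Each agent is handed one artificial dollar and buys her favorite lottery among those she can afford. Prices at which every good is exactly sold out always exist, and the resulting \emph{HZ equilibrium} can be implemented as a lottery over matchings.

Vazirani and Yannakakis \cite{vy21} placed the computation of an approximate HZ equilibrium in PPAD. Chen, Chen, Peng and Yannakakis \cite{ccpy22} proved the matching lower bound. The purpose of this paper is to give a simple proof of their main theorem.

\begin{theorem}[Main]\label{thm:main}
For every constant $c>0$, finding a $(1/n^c)$-approximate HZ equilibrium of a market with $n$ agents and $n$ goods is PPAD-complete. This holds even when each agent has at most three distinct utility values.
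\end{theorem}

The original construction uses four values per agent. Hardness with three values was obtained recently by Panageas, Shein, Taherijam and Vazirani \cite{pstv26}, so our contribution is the proof and not the statement. Like these two papers, we take membership in PPAD from \cite{vy21}. The only other result we use is the PPAD-hardness of \textsc{Pure-Circuit} \cite{dfhm22}.

\subsection{Proof Overview}

Given a directed graph $H=(V,E)$, we build a market whose prices approximately solve
\begin{equation}\label{eq:target}
y_v=\max(0,\,1-z_v),\qquad\text{where } z_v=\sum_{(u,v)\in E}y_u,\qquad\text{for all } v\in V.
\end{equation}
These are the equilibrium conditions of a public goods game \cite{pp21}, and they easily express the gates of \textsc{Pure-Circuit}.

Each node $v$ has two goods. Its \emph{prize} comes in a single unit and has a very high price $P_v$. Its \emph{staple} is plentiful and has price $q_v$. The variable $y_v$ is the change left from a dollar after paying for one unit of the staple: $y_v=\max(0,1-q_v)$. The gadgets work at three scales, $1\ll K^2\ll K^3$, for a large integer $K$.

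\medskip
\noindent{\bf Edge gadgets.}
An edge $(u,v)$ is a group of $K^3$ agents with utility $1$ for the prize of $v$ and $1/2$ for the staple of $u$. The prize is so expensive that such an agent first buys as much of the staple as she can, up to almost a full unit. She then spends her change, about $y_u$, on a sliver of the prize. The price of a good with one unit equals the money spent on it, so
\[
P_v\approx K^3z_v .
\]
An edge must not transmit information backwards, and earlier reductions arrange this by cancelling unwanted terms. Here it follows from the scarcity of the prize. Whenever $q_u\le 1$, each edge agent takes almost exactly one unit of the staple of $u$, whatever happens at $v$. We add these $K^3$ units to the supply in advance.

\medskip
\noindent{\bf Variable gadgets.}
Beyond the units reserved for outgoing edges, the staple of $v$ has $K^2$ spare units. They are contested by $2K^2$ agents with utility $1$ for the prize of $v$ and $1/K^3$ for its staple. These agents are too few to have much effect on $P_v/K^3$. If $q_v$ is above $P_v/K^3$, they refuse the staple and it does not sell out. If $q_v$ is below both $P_v/K^3$ and $1$, they each want almost a full unit and it is oversold. Hence
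\[
\min(1,q_v)\approx\min(1,P_v/K^3)\approx\min(1,z_v),
\]
which is \eqref{eq:target}. The truncation in \eqref{eq:target} comes from the budget of one dollar and needs no gadget of its own.

\subsection{Related Work}

The reduction of \cite{ccpy22} starts from threshold games. It confines prices to short intervals, expands the demands to first order, and cancels the unwanted terms using families of agents whose demands are step functions. Braverman, Liu, Xue and Zhou \cite{blxz26} analyze the same market at constant error and obtain hardness under the PCP-for-PPAD conjecture. Liu, Tao and Yan \cite{lty26} prove that exact equilibria are FIXP-complete, through a chain of three reductions.

The closest work, and the simplest earlier reduction that we know, is \cite{pstv26}. It proves the stronger statement that hardness persists when all agents draw their utilities from one prescribed set $\{0,a,1\}$. It also confines prices to a short interval, using reference goods, and linearizes the demand there. The effect of an edge on its source is cancelled by a choice of supplies, and separate estimates based on LP duality handle the approximation error. Our proof needs no reference goods, linearization, cancellation of price terms, or duality. The table counts the groups of identical goods and agents in the three constructions, where $m$ is a large constant.

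\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{per node} & \multicolumn{2}{c}{per edge}\\
 & goods & agents & goods & agents\\ \hline
\cite{ccpy22} & 3 & 1 & 1 & $4m+2$\\
\cite{pstv26} & 5 & 5 & 0 & 1\\
this paper & 2 & 1 & 0 & 1
\end{tabular}
\end{center}

Several of our ingredients are known. An agent who values a cheap good at one end of an edge and an expensive good at the other appears in \cite{ccpy22}, and such agents are the ``wire buyers'' of \cite{pstv26}. What we add is the single-unit prize and the separation of scales, which make this agent a one-way channel and reduce the variable gadget to one group of agents. Dummy goods, padding, and reading the minimum price in a group of identical goods are all from \cite{ccpy22}. The price of a prize scales the bids of its agents for staples, much like a pacing multiplier in \cite{ckk21}. Papadimitriou and Peng \cite{pp21} proved that \eqref{eq:target} is PPAD-hard to solve with inverse-polynomial error; see also \cite{km26}. We include a short proof of the version we need, in the style of the reductions in \cite{dfhm22}.

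\section{Preliminaries}

We write $x=y\pm\gamma$ to mean $|x-y|\le\gamma$.

\subsection{The Hylland-Zeckhauser Scheme}

An \emph{HZ market} has $n$ agents, $n$ goods, and rational utilities $u_{i,j}\in[0,1]$. A \emph{bundle} is a nonnegative vector $x_i=(x_{i,j})_j$ with $\sum_j x_{i,j}=1$. Its \emph{cost} at prices $p$ is $\sum_j p_jx_{i,j}$, and its \emph{value} to agent $i$ is $\sum_j u_{i,j}x_{i,j}$. Let $\val_p(i)$ be the largest value to $i$ of a bundle of cost at most $1$.

\begin{definition}[Approximate HZ Equilibria \cite{vy21,ccpy22}]\label{def:hz}
An \emph{$\eps$-approximate HZ equilibrium} consists of prices $p\ge0$ with $\min_jp_j=0$ and a bundle $x_i$ for each agent $i$, such that:
\begin{enumerate}
\item $\sum_i x_{i,j}=1$ for every good $j$;
\item every $x_i$ costs at most $1+\eps$;
\item every $x_i$ has value at least $\val_p(i)-\eps$ to agent $i$.
\end{enumerate}
\end{definition}

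\begin{theorem}[\cite{vy21}]\label{thm:member}
Given an HZ market and a rational $\eps>0$, the problem of finding an $\eps$-approximate HZ equilibrium is in PPAD.
\end{theorem}

It is convenient to allow repetitions. In a \emph{market with multiplicities} there are $d_i$ agents of type $i$ and $s_j$ units of good $j$, where the $d_i$ and $s_j$ are positive integers given in unary. Its \emph{size} is $n=\sum_id_i=\sum_js_j$. An approximate equilibrium is defined as above, except that all agents of type $i$ hold the same bundle $x_i$ and condition~1 reads $\sum_id_ix_{i,j}=s_j$.

\subsection{Public Goods Games}

A \emph{public goods game} is given by a directed graph $H=(V,E)$, in which we allow parallel edges. For $y\in[0,1]^V$, let $z_v=\sum_{(u,v)\in E}y_u$, with parallel edges counted separately. We call $y$ a \emph{$\kappa$-approximate equilibrium} if
\[
y_v=\max(0,\,1-z_v)\pm\kappa\qquad\text{for all }v\in V.
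\]

An instance of \textsc{Pure-Circuit} is a set of nodes and a set of gates, each gate involving three distinct nodes. Every node is an output of exactly one gate. The task is to label the nodes with $0$, $1$ or $\bot$ so that all gates are satisfied:
\begin{itemize}
\item $\NOR$, with inputs $u,v$ and output $w$. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item $\PURIFY$, with input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{theorem}[Theorem 2.1 of \cite{dfhm22}, full version]\label{thm:pure}
\textsc{Pure-Circuit} is PPAD-complete.
\end{theorem}

\begin{lemma}\label{lem:source}
Finding a $(1/12)$-approximate equilibrium of a public goods game is PPAD-hard, even when all in-degrees are at most $5$.
\end{lemma}

\begin{proof}
Start with the nodes of a \textsc{Pure-Circuit} instance. For a $\NOR$ gate, add two edges $(u,w)$ and two edges $(v,w)$. For a $\PURIFY$ gate, add a new node $r$, two edges $(u,r)$, two edges $(r,v)$ and five edges $(r,w)$. The edges entering any node come from a single gate.

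Given a $(1/12)$-approximate equilibrium $y$, label a node $v$ with $0$ if $y_v\le1/12$, with $1$ if $y_v\ge1/2$, and with $\bot$ otherwise. Then every node $v$ with $z_v\ge1$ has label $0$, and every node with $z_v\le5/12$ has label $1$.

At a $\NOR$ gate, two inputs labeled $0$ give $z_w\le4/12$, and an input labeled $1$ gives $z_w\ge1$. At a $\PURIFY$ gate, if $u$ has label $0$ then $r$ has label $1$, so $z_v,z_w\ge1$. If $u$ has label $1$ then $r$ has label $0$, so $z_v,z_w\le5/12$. Whatever the label of $u$, either $y_r\ge1/5$ and $z_w\ge1$, or $y_r<1/5$ and $z_v<5/12$. So all gates are satisfied.
\end{proof}

\section{PPAD-hardness}

This section proves the following theorem.

\begin{theorem}\label{thm:hard}
Finding a $(1/n^4)$-approximate equilibrium of a market with multiplicities of size $n$ is PPAD-hard, even when each agent has positive utility for only two goods.
\end{theorem}

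Appendix \ref{sec:padding} removes the multiplicities and replaces the exponent $4$ by any $c>0$, without changing any agent's set of utility values. Together with Theorem \ref{thm:member}, this gives Theorem \ref{thm:main}. Throughout the section, $n$ is the size of the market, $\eps=1/n^4$ and $\delta=1/n^2$.

\subsection{Basic Facts}

Fix an $\eps$-approximate equilibrium of a market with multiplicities. Every good is sold out and the total spending is at most $n(1+\eps)$, so every price is at most $2n$.

Some good has price zero. Hence any purchase of total quantity at most $1$ and cost at most $1$ can be completed to a bundle at no extra cost and with no loss of value. We call such a purchase \emph{feasible}. By condition~3, no feasible purchase improves an agent's value by more than $\eps$.

The next lemma is all we need to know about individual agents. It says that an agent who values an expensive good and one other good spends her dollar on these two, and that she chooses between them by comparing value per dollar.

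\begin{lemma}\label{lem:agent}
Let $K\ge3$ and $n\ge K^3$. Suppose an agent has utility $1$ for a good of price $P\ge K^2$, utility $t\le1/2$ for a good of price $q$, and utility $0$ for all others. Let $a$ and $b$ be the amounts of these two goods in her bundle.
\begin{enumerate}
\item We have $Pa+qb\ge1-\delta$, and she spends at most $\delta$ on all other goods together.
\item If $q\ge tP+1/K$, then $b\le1/n$.
\item If $q\le tP-1/K$, then $b\ge(1-2/K^2)/\max(1,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $\sigma=1-Pa-qb$. We claim that $\sigma\le8n\eps$, and may assume $\sigma>0$. Then $a<1/P\le1/4$, so her value $a+tb$ is at most $3/4$. With $\theta=\sigma/P$, consider buying $(1-\theta)a+\theta$ of the first good and $(1-\theta)b$ of the second. The quantity is at most $1$ and the cost is at most $(1-\sigma)+\theta P=1$, so this purchase is feasible. It improves her value by $\theta(1-a-tb)\ge\theta/4$. Thus $\sigma=P\theta\le4P\eps\le8n\eps$, as claimed. Her spending on other goods is at most $\sigma+\eps\le9n\eps\le\delta$, and part 1 follows.

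For parts 2 and 3, let $\beta^*=(1-1/K^2)/\max(1,q)$. For any $\beta\in[0,\beta^*]$, buying $\beta$ of the second good and $(1-q\beta)/P$ of the first is feasible, because $1/P\le1/K^2$. This purchase has value $(1+(tP-q)\beta)/P$. Since $Pa+qb\le1+\eps$, her own bundle has value at most $(1+\eps+(tP-q)b)/P$. Therefore
\[
(tP-q)(\beta-b)\le\eps+P\eps\le\delta .
\]
In part 2, take $\beta=0$ to get $b\le K\delta\le1/n$. In part 3, take $\beta=\beta^*$ to get $b\ge\beta^*-K\delta$. Here $q\le P/2\le n$, so $K\delta\le1/(K^2n)\le1/(K^2\max(1,q))$, which gives the stated bound.
\end{proof}

\subsection{The Construction}

Let $H=(V,E)$ be a public goods game with $E\ne\emptyset$ and in-degrees at most $5$, and let $K=2|E|+48$. We build a market with multiplicities $M_H$ in three steps. All utilities not listed are $0$.

\subsection*{Step 1: Creating Variable Gadgets}

For each node $v\in V$, create:
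\begin{enumerate}
\item a good $G_v$, the \emph{prize} of $v$, with one unit;
\item a good $S_v$, the \emph{staple} of $v$, with $s_v=K^2+K^3\outdeg(v)$ units;
\item $2K^2$ \emph{node agents}, with utility $1$ for $G_v$ and $1/K^3$ for $S_v$.
\end{enumerate}

\subsection*{Step 2: Creating Edge Gadgets}

For each edge $(u,v)\in E$, create $K^3$ \emph{edge agents}, with utility $1$ for $G_v$ and $1/2$ for $S_u$.

\subsection*{Step 3: Adding Dummy Goods}

There are now $n=2K^2|V|+K^3|E|$ agents and $(K^2+1)|V|+K^3|E|$ units of goods. Add $(K^2-1)|V|$ units of a good that nobody values. The market $M_H$ has size $n\ge K^3$ and is computable in polynomial time.

\subsection{Proof of Correctness}

Fix an $\eps$-approximate equilibrium of $M_H$. Let $P_v$ be the price of $G_v$ and $q_v$ the price of $S_v$, and set
\[
y_v=1-\min(1,q_v),\qquad z_v=\sum_{(u,v)\in E}y_u .
\]
The two kinds of gadgets are described by the following lemmas, which we prove in Sections \ref{sec:variable} and \ref{sec:edge}.

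\begin{lemma}\label{lem:variable}
For every $v\in V$, we have $\min(1,\,P_v/K^3-1/K)\le q_v\le P_v/K^3+1/K$.
\end{lemma}

\begin{lemma}\label{lem:edge}
For every $v\in V$, we have $P_v/K^3=z_v\pm3/K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hard} assuming Lemmas \ref{lem:variable} and \ref{lem:edge}]
The two lemmas give
\[
\min(1,q_v)=\min(1,P_v/K^3)\pm1/K=\min(1,z_v)\pm4/K .
\]
Subtracting from $1$ yields $y_v=\max(0,1-z_v)\pm4/K$. Since $K\ge48$, the vector $y$ is a $(1/12)$-approximate equilibrium of $H$. The theorem follows from Lemma \ref{lem:source}.
\end{proof}

\subsection{Analysis of Variable Gadgets}\label{sec:variable}

We first check that prizes are expensive and staples are cheap.

\begin{lemma}\label{lem:rough}
\begin{enumerate}
\item $P_v\ge K^2$ for every $v$. Hence Lemma \ref{lem:agent} applies to every agent.
\item In total, agents spend at most one dollar on goods they do not value.
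\item $q_v\le3$ for every $v$. Hence part 3 of Lemma \ref{lem:agent} applies to every edge agent.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2K^2$ node agents of $v$ hold equal shares of the single unit of $G_v$, so each has value at most $1/(2K^2)+1/K^3<1/K^2-\eps$. If $P_v<K^2$, then buying $1/K^2$ of $G_v$ would be feasible and would have value $1/K^2$. This contradiction proves part 1.

By part 1 of Lemma \ref{lem:agent}, the total in part 2 is at most $n\delta\le1$.

At most $2s_v$ agents value $S_v$. The money paid for it is therefore $s_vq_v\le2s_v(1+\eps)+1$, so $q_v\le3$. For an edge agent, $tP-1/K\ge K^2/2-1/K>3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:variable}]
The agents who value $S_v$ are the node agents of $v$, for whom $tP=P_v/K^3$, and the $K^3\outdeg(v)$ agents of the edges leaving $v$.

Suppose that $q_v>P_v/K^3+1/K$. By part 2 of Lemma \ref{lem:agent}, the node agents together hold at most $2K^2/n\le1$ unit of $S_v$. The edge agents hold at most one unit each. All other agents together pay at most one dollar for $S_v$, at a price above $1/K$, so they hold at most $K$ units. The total is at most $K^3\outdeg(v)+K+1<s_v$, a contradiction.

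Suppose that $q_v<1$ and $q_v<P_v/K^3-1/K$. Part 3 of Lemma \ref{lem:agent} now applies to the node agents as well as the edge agents, so each of them holds at least $1-2/K^2$ of $S_v$. The total is at least
\[
\bigl(2K^2+K^3\outdeg(v)\bigr)\bigl(1-2/K^2\bigr)=s_v+K\bigl(K-2\outdeg(v)\bigr)-4>s_v ,
\]
again a contradiction.
\end{proof}

\subsection{Analysis of Edge Gadgets}\label{sec:edge}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Consider an agent of an edge $(u,v)$, holding $a$ of $G_v$ and $b$ of $S_u$. Part 1 of Lemma \ref{lem:agent}, together with $b\le 1$, gives
\[
P_va\ge\max(0,\,1-\delta-q_u)\ge y_u-\delta .
\]
Part 3 of that lemma gives $q_ub\ge(1-2/K^2)\min(1,q_u)$, and hence
\[
P_va\le1+\eps-q_ub\le y_u+2/K^2+\eps .
\]
So she spends $y_u\pm3/K^2$ on $G_v$.

Since $G_v$ has one unit, $P_v$ is the total money spent on it. The agents of the at most five edges entering $v$ spend $K^3z_v\pm15K$. The node agents of $v$ spend at most $2K^2(1+\eps)\le2K^2+1$, and everybody else together spends at most $1$. Thus $|P_v-K^3z_v|\le15K+2K^2+2\le3K^2$.
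\end{proof}

\section{Discussion}

We have reproved the PPAD-completeness of approximate HZ equilibria for every inverse-polynomial error, using agents who each value just two kinds of goods. The market as a whole uses the four utilities $0$, $1/K^3$, $1/2$ and $1$. We do not recover the restriction to a common set $\{0,a,1\}$ from \cite{pstv26}, and we have not treated constant error. It would be interesting to know whether a market as small as $M_H$ suffices for the utilities $\{0,1/2,1\}$.

\appendix

\section{Padding}\label{sec:padding}

We adapt the padding argument of \cite{ccpy22}. Fix $c>0$, let $M$ be a market with multiplicities of size $n$, and put $L=n^{\lceil4/c\rceil}$. Let $M^*$ be the ordinary HZ market with $Ld_i$ copies of each agent type $i$ and $Ls_j$ copies of each good $j$, with the same utilities. It has $Ln$ agents and $Ln$ goods, and it is computable in polynomial time.

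Take an $\eta$-approximate HZ equilibrium of $M^*$ with $\eta=1/(Ln)^c\le1/n^4$. Let $p_j$ be the lowest price of a copy of $j$. Let $x_{i,j}$ be the total amount of copies of $j$ that a copy of $i$ holds, averaged over the $Ld_i$ copies of $i$. Then $\min_jp_j=0$, each $x_i$ is a bundle, and $\sum_id_ix_{i,j}=s_j$. The cost of $x_i$ is at most $1+\eta$, because we have averaged bundles and lowered prices.

Any bundle that is affordable in $M$ at prices $p$ can be bought in $M^*$ from the cheapest copies, at the same cost and with the same value. So each copy of $i$ receives value at least $\val_p(i)-\eta$, and the average $x_i$ has at least this value too. Thus $(x,p)$ is a $(1/n^4)$-approximate equilibrium of $M$, which completes the proof of Theorem \ref{thm:main}.

\end{document}
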